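\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\renewcommand\labelenumi{\textnormal{(\roman{enumi})}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\mathfrak{s}}

\newtheorem{thmintro}{Theorem}
\newtheorem{corolintro}[thmintro]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{remarkintro}{Remark}

\begin{document}

\title[Restriction from $\Spin_{2n+1}(K)$ to $\Spin_{2n}(K)$]{Restriction from $\Spin_{2n+1}(K)$ to $\Spin_{2n}(K)$ via a quadratic identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

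\begin{abstract}
Let $X=\Spin_{2n}(K)$ be the standard subgroup of $Y=\Spin_{2n+1}(K)$, where $n\geqslant 3$ and $K$ is algebraically closed of characteristic $p\geqslant 0$. Cavallin, building on work of Ford, listed the irreducible $KY$-modules with exactly two $KX$-composition factors. We give a short proof of this classification, Ford's part included. For $p\neq 2$, the divisibility conditions in the list turn out to say that a single quadratic Casimir operator acts as a scalar.
\end{abstract}

\maketitle

\section{Introduction}

Which irreducible representations of a simple algebraic group $Y$ stay irreducible on a closed connected subgroup? Dynkin \cite{Dynkin} answered this question over $\C$. In positive characteristic it was answered by Seitz \cite{Se} for classical $Y$ and by Testerman \cite{Te} for exceptional $Y$; a missing family was later supplied by Cavallin and Testerman \cite{CT}.

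Ford \cite{Fo} took up the question for disconnected subgroups. For $D_n.2\subset B_n$ he found a family of examples defined by congruences on the highest weight. On restriction to $D_n$, each of these modules has two composition factors, swapped by the graph automorphism. Cavallin \cite{Cav} then determined all irreducible $B_n$-modules with two $D_n$-composition factors, whether swapped or not.

Cavallin's proof quotes \cite[Theorem 3.3]{Fo} for the swapped case and \cite{Se} for a case in characteristic $2$. The remaining cases are treated by Ford's method, also used in \cite{CT}. There the congruences emerge one at a time from linear relations in several families of weight spaces, for which explicit bases have to be found. In this paper we derive the whole classification from one operator identity. We use no result of \cite{Cav}, \cite{Fo} or \cite{Se}, and the structure of Weyl modules plays no role.

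\subsection{Statements of results}

Fix an algebraically closed field $K$ of characteristic $p\geqslant 0$ and an integer $n\geqslant 3$. Let $Y=\Spin_{2n+1}(K)$, with simple roots $\alpha_1,\ldots,\alpha_n$ and fundamental weights $\lambda_1,\ldots,\lambda_n$ in Bourbaki's order. Let $X$ be the subgroup of type $D_n$ generated by the long root subgroups. When $p=0$, every dominant weight counts as $p$-restricted, and $p\mid a$ means $a=0$.

\begin{thmintro}[Ford, Cavallin]\label{main}
Let $V=L_Y(\lambda)$, where $\lambda=\sum_{r=1}^n a_r\lambda_r$ is non-zero and $p$-restricted. For $\lambda\notin\Z\lambda_n$, denote by $k$ the largest index less than $n$ with $a_k\neq 0$. The restriction $V|_X$ has exactly two composition factors precisely in the following cases.
\begin{enumerate}
\item $p\neq 2$ and $\lambda=\lambda_k$.
\item $\lambda=\lambda_n$.
\item Neither \textnormal{(i)} nor \textnormal{(ii)} applies, $a_n\leqslant 1$, and
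\begin{enumerate}
\item[\textnormal{(a)}] $p\mid a_i+a_j+j-i$ whenever $i<j$ are consecutive elements of $\{r<n: a_r\neq 0\}$;
\item[\textnormal{(b)}] $p\mid 2(a_n+a_k+n-k)-1$.
\end{enumerate}
\end{enumerate}
In all these cases $V|_X$ is completely reducible.
\end{thmintro}

\begin{remarkintro}
The proof also identifies the two factors. Their highest weights are $\lambda$ and $\lambda-(\alpha_m+\cdots+\alpha_n)$, where $m\leqslant n$ is the largest index with $a_m\neq 0$.
\end{remarkintro}

Steinberg's tensor product theorem extends the result to all highest weights, as in \cite[Corollary 2]{Cav}.

\begin{corolintro}\label{corol}
Suppose $p>0$, and let $\nu=\sum_{r\geqslant 0}p^r\nu_r$ with each $\nu_r$ dominant and $p$-restricted. Then $L_Y(\nu)|_X$ has exactly two composition factors if and only if some $\nu_j$ is listed in Theorem~\textnormal{\ref{main}} and every $r\neq j$ satisfies
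\begin{equation}\label{inert}
\nu_r=0,\qquad\text{or}\qquad p=2\ \text{ and }\ \langle\nu_r,\alpha_n\rangle=0.
\end{equation}
\end{corolintro}

Here is the idea for $p\neq 2$. A parity grading splits $V$ into two non-zero $KX$-modules, and we must decide when both are irreducible. Let $C$ be the Casimir operator formed from the short root vectors. It commutes with $X$, and there are three steps.
\begin{itemize}
\item $C$ is a scalar if and only if $\Lie(Y)$ satisfies a certain quadratic identity on $V$. Evaluated on the highest weight vector, this identity gives exactly the congruences.
\item The identity puts the product of any two short root vectors in the algebra generated by $\Lie(X)$. This makes both summands irreducible.
\item Conversely, if both summands are irreducible and $C$ is not a scalar, then the parity involution is a linear combination of $1$ and $C$. This forces $\lambda$ to be a fundamental weight.
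\end{itemize}
Characteristic $2$ is settled by two short direct arguments.

The quadratic identity itself is not new. Over $\C$ it is the condition for a linear evaluation of the orthogonal Yangian; see Isaev, Karakhanyan and Kirschner \cite[Proposition 1]{IKK}, who trace it to Reshetikhin. The resulting equations on the highest weight, our \eqref{differences} set equal to zero, appear with another sign convention in \cite[Section 3.1]{KK}. Testing an identity on the highest weight vector, as in Lemma~\ref{test}, is a standard device in the study of annihilators; see for instance \cite{Tamori}. What we add is the link with the modular branching problem, namely Propositions~\ref{sufficient} and~\ref{necessary}.

\subsection{Organization of the paper}

Section~\ref{prelim} contains the notation and two well-known lemmas, with proofs. In Section~\ref{proofs} we treat the cases $p\neq 2$ and $p=2$ in turn, and then deduce Theorem~\ref{main} and Corollary~\ref{corol}.

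\section{Preliminaries}\label{prelim}

Our reference for the basic representation theory of algebraic groups is \cite[Part II]{Ja}.

\subsection{Notation}

Fix a maximal torus $T$ and a Borel subgroup $B_Y\supset T$ of $Y$. In the usual coordinates the long roots are $\pm\eps_i\pm\eps_j$ $(i\neq j)$ and the short roots are $\pm\eps_i$. The simple roots are $\alpha_i=\eps_i-\eps_{i+1}$ $(i<n)$ and $\alpha_n=\eps_n$. We write $\langle\mu,\gamma\rangle=2(\mu,\gamma)/(\gamma,\gamma)$. The group $X$ contains $T$, and its simple roots with respect to $B_X=B_Y\cap X$ are $\alpha_1,\ldots,\alpha_{n-1}$ and $\beta=\alpha_{n-1}+2\alpha_n$.

From now on $V=L_Y(\lambda)$ is as in Theorem~\ref{main}. We have
\[
\lambda=\sum_{i=1}^n\ell_i\eps_i,\qquad \ell_i=a_i+\cdots+a_{n-1}+\tfrac12a_n,
\]
so that $\ell_1\geqslant\cdots\geqslant\ell_n\geqslant 0$ and $\langle\lambda,\eps_i\rangle=2\ell_i$.

\subsection{Chevalley bases and structure constants}

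Choose Chevalley root vectors $e_\gamma\in\Lie(Y)$, and put $f_\gamma=e_{-\gamma}$ and $h_\gamma=[e_\gamma,f_\gamma]$. We abbreviate $e_i=e_{\eps_i}$ and $f_i=f_{\eps_i}$. If $\gamma$, $\gamma'$ and $\gamma+\gamma'$ are roots, then
\begin{equation}\label{constants}
[e_\gamma,e_{\gamma'}]=\begin{cases}\pm 2e_{\gamma+\gamma'}&\text{if $\gamma$ and $\gamma'$ are both short,}\\ \pm e_{\gamma+\gamma'}&\text{otherwise.}\end{cases}
\end{equation}
The signs will never matter. With $\s$ the span of the short root vectors, we have
\begin{equation}\label{pair}
\Lie(Y)=\Lie(X)\oplus\s,\qquad [\Lie(X),\s]\subseteq\s,\qquad[\s,\s]\subseteq\Lie(X).
\end{equation}

\subsection{Rational modules}

Let $v^+$ span $V_\lambda$, and let $V'$ be the sum of the other weight spaces. The root element $x_\gamma(t)$ acts on $V$ as $\sum_{r\geqslant0}t^re_\gamma^{(r)}$, where the divided power $e_\gamma^{(r)}$ maps $V_\mu$ to $V_{\mu+r\gamma}$. By the representation theory of $\operatorname{SL}_2$, for every positive root $\gamma$,
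\begin{equation}\label{string}
\text{the largest $r$ with $f_\gamma^{(r)}v^+\neq0$ is $\langle\lambda,\gamma\rangle$.}
\end{equation}
The following theorem is classical for $p=0$; for $p>0$ see \cite[II.3.15]{Ja}.

\begin{thm}[Curtis]\label{curtis}
Since $\lambda$ is $p$-restricted, $V$ is irreducible as a $\Lie(Y)$-module.
\end{thm}

In particular, $V$ is spanned by the vectors $f_{\gamma_1}\cdots f_{\gamma_r}v^+$, with $r\geqslant0$ and all $\gamma_i$ positive. We use the same symbol for an element of $\Lie(Y)$ and for its action on $V$.

\begin{lem}\label{test}
Let $M$ be a subspace of $\End(V)$ with $[\Lie(Y),M]\subseteq M$ and $Mv^+\subseteq V'$. Then $M=0$.
\end{lem}

\begin{proof}
Suppose $Mv\subseteq V'$, and let $\gamma$ be a positive root. Then $Mf_\gamma v\subseteq f_\gamma Mv+Mv\subseteq V'$. By induction, $MV\subseteq V'$. But $MV$ is a $\Lie(Y)$-submodule of $V$, so it is zero by Theorem~\ref{curtis}.
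\end{proof}

\begin{lem}\label{wedge}
Suppose $p\neq2$, and let $E$ be a non-degenerate orthogonal space. If $0\leqslant 2r<\dim E$, then $\Lambda^rE$ is irreducible for $\SO(E)$.
\end{lem}

\begin{proof}
An orthonormal basis of $E$ decomposes $\Lambda^rE$ into lines indexed by the $r$-subsets of that basis. The diagonal matrices in $\SO(E)$ act on these lines by distinct characters, since two subsets give the same character only if they are equal or complementary. So every submodule is a sum of such lines. The monomial matrices in $\SO(E)$ permute the lines transitively.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofs}

For $i\in\{0,1\}$, let $V^i$ be the sum of those $V_\mu$ for which the coefficient of $\alpha_n$ in $\lambda-\mu$ is congruent to $i$ modulo $2$. The coefficient of $\alpha_n$ is even in long roots and odd in short roots. Hence
\[
V=V^0\oplus V^1
\]
as a $KX$-module, and $\s V^i\subseteq V^{1-i}$.

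Note that $\eps_i=\alpha_i+\cdots+\alpha_n$. If $\gamma$ is a simple root of $X$ and $r\geqslant1$, then $\lambda-\eps_i+r\gamma$ can therefore be a weight of $V$ only when $r=1$ and $\gamma\in\{\alpha_i,\ldots,\alpha_{n-1}\}$. Thus
\begin{equation}\label{criterion}
\text{a non-zero vector in $V_{\lambda-\eps_i}$ killed by $e_{\alpha_i},\ldots,e_{\alpha_{n-1}}$ is maximal for $B_X$.}
\end{equation}

\begin{lem}\label{parity}
Suppose $p\neq2$ or $a_n\neq0$, and let $m$ be the largest index with $a_m\neq0$. Then $v^+\in V^0$ and $f_mv^+\in V^1$ are maximal vectors for $B_X$. Consequently, $V|_X$ has exactly two composition factors if and only if $V^0$ and $V^1$ are both irreducible.
\end{lem}

\begin{proof}
We have $e_mf_mv^+=2\ell_mv^+$, where $2\ell_m$ equals $a_n$ if $m=n$ and $2a_m$ if $m<n$. So $f_mv^+\neq0$. For $m\leqslant r<n$, the vector $e_{\alpha_r}f_mv^+$ is $0$ or $\pm f_{m+1}v^+$, and $f_{m+1}v^+=0$ by \eqref{string}. Now apply \eqref{criterion}.
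\end{proof}

\subsection{The case $p\neq2$}

Assume $p\neq2$ in this subsection. Put $\eps_0=0$, $\eps_{-i}=-\eps_i$, $\ell_0=0$ and $\ell_{-i}=-\ell_i$. The natural module $W$ has a basis $u_{-n},\ldots,u_n$, with $u_i$ of weight $\eps_i$ and $(u_i,u_j)=\delta_{i,-j}$. The group $X$ fixes $u_0$ and acts on $W'=u_0^\perp$ as $\SO(W')$.

For $u,w\in W$, let $u\wedge w\in\mathfrak{so}(W)=\Lie(Y)$ be the map $z\mapsto(w,z)u-(u,z)w$. In terms of matrix units, put
\[
F_{ij}=u_i\wedge u_{-j}=E_{ij}-E_{-j,-i}.
\]
Then $F_{i,-i}=0$ and $F_{ii}v^+=\ell_iv^+$. For $j\neq\pm i$, the element $F_{ij}$ is a root vector for $\eps_i-\eps_j$, and $[F_{ij},F_{ji}]=F_{ii}-F_{jj}$. The $F_{ij}$ with $i,j\neq0$ span $\Lie(X)$. The $F_{i0}=-F_{0,-i}$ span $\s$.

Write $\{x,y\}=xy+yx$ in $\End(V)$, and define a symmetric bilinear map $Q\colon W\times W\to\End(V)$ by
\[
Q(u,w)=\sum_{r=-n}^n\{u\wedge u_{-r},\,u_r\wedge w\},\qquad\text{so that}\qquad Q(u_i,u_{-j})=\sum_{r=-n}^n\{F_{ir},F_{rj}\}.
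\]
Since the tensor $\sum_ru_{-r}\otimes u_r$ is $Y$-invariant,
\begin{equation}\label{equivariance}
g\,Q(u,w)\,g^{-1}=Q(gu,gw)\qquad(g\in Y).
\end{equation}
In particular, $Q(u_i,u_{-j})$ shifts weights by $\eps_i-\eps_j$, and the operator
\[
C=Q(u_0,u_0)
\]
commutes with $X$ and preserves $V^0$ and $V^1$.

We say that $\lambda$ satisfies $(\ast)$ if it is equal to $\lambda_n$, or if $\lambda\notin\Z\lambda_n$, $a_n\leqslant1$, and conditions (a) and (b) of Theorem~\ref{main} hold.

\begin{lem}\label{eigenvalues}
For $0\leqslant i\leqslant n$ we have $Q(u_i,u_{-i})v^+=q_iv^+$, where
\[
q_i=2\ell_i^2-\ell_i+2\sum_{j=1}^n\max(\ell_i,\ell_j)\in\Z[\tfrac12].
\]
The numbers $q_0,\ldots,q_n$ are all equal in $K$ if and only if $\lambda$ satisfies $(\ast)$.
\end{lem}

\begin{proof}
Let $r\neq\pm i$. One of $F_{ir}$, $F_{ri}$ belongs to a positive root and kills $v^+$. Since $\lambda$ is dominant, the commutator relation gives $\{F_{ir},F_{ri}\}v^+=|\ell_i-\ell_r|v^+$. The terms with $r=\pm i$ contribute $2\ell_i^2$ in total. So $Q(u_i,u_{-i})$ multiplies $v^+$ by
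\[
2\ell_i^2+\sum_{r\neq\pm i}|\ell_i-\ell_r|=2\ell_i^2-2\ell_i+\sum_{r=-n}^n|\ell_i-\ell_r|.
\]
In the last sum $r=0$ contributes $\ell_i$, and each pair $r=\pm j$ contributes $2\max(\ell_i,\ell_j)$. This proves the formula.

For $1\leqslant i<n$, put $d_i=2(\ell_i+\ell_{i+1}+n-i)-1\in\Z$. The difference $\max(\ell_i,\ell_j)-\max(\ell_{i+1},\ell_j)$ is $a_i$ for $j>i$ and $0$ otherwise. Hence
\begin{equation}\label{differences}
q_i-q_{i+1}=a_id_i\quad(1\leqslant i<n),\qquad q_n-q_0=\tfrac12a_n(a_n-1).
\end{equation}
As $\lambda$ is $p$-restricted, these all vanish in $K$ if and only if $a_n\leqslant1$ and $p\mid d_i$ for each $i<n$ with $a_i\neq0$. For $\lambda\in\Z\lambda_n$ this says $\lambda=\lambda_n$. Otherwise, for consecutive elements $i<j$ of $\{r<n:a_r\neq0\}$ we have $\ell_{i+1}=\ell_j$, so
\[
d_i-d_j=2(a_i+a_j+j-i),\qquad\text{while}\qquad d_k=2(a_n+a_k+n-k)-1.
\]
Thus the conditions on the $d_i$ are equivalent to (a) and (b).
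\end{proof}

\begin{prop}\label{identity}
The following are equivalent.
\begin{enumerate}
\item $C$ is a scalar operator on $V$.
\item $Q(u,w)=q_0\,(u,w)\operatorname{id}_V$ for all $u,w\in W$.
\item $\lambda$ satisfies $(\ast)$.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly (ii) implies (i). If (i) holds, the scalar is $q_0$. By Witt's theorem, $Y$ is transitive on the vectors $u$ with $(u,u)=1$. So \eqref{equivariance} gives $Q(u,u)=q_0(u,u)\operatorname{id}_V$ for these vectors. By scaling and density the same holds for all $u$, and polarization gives (ii).

By Lemma~\ref{eigenvalues}, (ii) implies (iii). Conversely, assume (iii), and let $M$ be the span of the operators $Q(u,w)-q_0(u,w)\operatorname{id}_V$. By \eqref{equivariance}, $M$ is stable under conjugation by $Y$, so $[\Lie(Y),M]\subseteq M$. Take $(u,w)=(u_i,u_{-j})$. For $i\neq j$ the corresponding operator has non-zero weight, so it sends $v^+$ into $V'$. For $i=j$ it kills $v^+$, by Lemma~\ref{eigenvalues} and the symmetry of $Q$. Hence $M=0$ by Lemma~\ref{test}.
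\end{proof}

\begin{prop}\label{sufficient}
If $C$ is a scalar, then $V^0$ and $V^1$ are irreducible $KX$-modules.
\end{prop}

\begin{proof}
Let $A$ be the unital subalgebra of $\End(V)$ generated by $\Lie(X)$. For $i,j\neq0$, Proposition~\ref{identity} gives
\[
\{F_{i0},F_{0j}\}=q_0\delta_{ij}\operatorname{id}_V-\sum_{r\neq0}\{F_{ir},F_{rj}\}\in A.
\]
So for $x,y\in\s$ both $\{x,y\}$ and $[x,y]$ lie in $A$, and therefore $xy\in A$.

Now let $N$ be a non-zero $KX$-submodule of $V^i$. Then $\s\s N\subseteq N$, so $N+\s N$ is stable under $\Lie(Y)$ by \eqref{pair}. By Theorem~\ref{curtis}, $N+\s N=V$. Since $\s N\subseteq V^{1-i}$, it follows that $N=V^i$.
\end{proof}

\begin{prop}\label{necessary}
If $V^0$ and $V^1$ are irreducible $KX$-modules, then either $C$ is a scalar or $\lambda$ is a fundamental weight.
\end{prop}

\begin{proof}
By Schur's lemma, $C$ is a scalar on each $V^i$. Suppose that the two scalars differ. Let $\sigma$ act as $(-1)^i$ on $V^i$. Then $\sigma=a+bC$ for some $a,b\in K$.

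Put $x(t)=x_{-\eps_1}(t)$, which acts on $V$ as $\sum_rt^rf_1^{(r)}$. We have $\sigma f_1^{(r)}\sigma=(-1)^rf_1^{(r)}$, so $\sigma x(-t)\sigma=x(t)$. By \eqref{equivariance},
\[
x(2t)=x(t)\,\sigma\,x(-t)\,\sigma=\bigl(a+b\,Q(x(t)u_0,\,x(t)u_0)\bigr)\sigma .
\]
Here $x(t)u_0=u_0+ctu_{-1}$ for a constant $c$, so the right-hand side is a polynomial in $t$ of degree at most $2$. As $p\neq2$, we conclude that $f_1^{(r)}=0$ on $V$ for $r>2$. By \eqref{string},
\[
2(a_1+\cdots+a_{n-1})+a_n=\langle\lambda,\eps_1\rangle\leqslant2.
\]
Thus $\lambda$ is a fundamental weight or $2\lambda_n$.

If $\lambda=2\lambda_n$, then $V^0$ has the weight $\lambda-2\alpha_n$, the reflection of $\lambda$ in $\alpha_n$. But $V^0$ is irreducible with highest weight $\lambda$, and $2\alpha_n=\beta-\alpha_{n-1}$ is not a sum of positive roots of $X$. This is a contradiction.
\end{proof}

\subsection{The case $p=2$}

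Here $a_n\in\{0,1\}$. The first lemma is well known; compare \cite[Table 1, $\mathrm{MR}_4$]{Se}.

\begin{lem}\label{two-even}
If $p=2$ and $a_n=0$, then $V|_X$ is irreducible.
\end{lem}

\begin{proof}
Let $I$ be the span of the $e_\gamma$ and $h_\gamma$ with $\gamma$ short. It is an ideal of $\Lie(Y)$, by \eqref{constants}, \eqref{pair} and the fact that $\langle\gamma',\gamma\rangle$ is even for every root $\gamma'$ and every short root $\gamma$. The $\ell_i$ are integers, so $h_{\pm\eps_i}v^+=\pm2\ell_iv^+=0$, and hence $Iv^+\subseteq V'$. By Lemma~\ref{test}, $I$ acts as zero on $V$. Since $\Lie(Y)=\Lie(X)+I$, the result follows from Theorem~\ref{curtis}.
\end{proof}

\begin{lem}\label{two-odd}
If $p=2$, $a_n=1$ and $\lambda\neq\lambda_n$, then $V^1$ is reducible.
\end{lem}

\begin{proof}
We have $\ell_k=\frac32$ and $\ell_j=\frac12$ for $j>k$. Write $f_{ij}=f_{\eps_i-\eps_j}$ for $i<j$, and put
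\[
z=(n-k+1)f_kv^++\sum_{j=k+1}^nf_{kj}f_jv^+\in V_{\lambda-\eps_k}.
\]
We compute with \eqref{constants}, ignoring signs since $p=2$. For $j>k$ we have $e_kf_{kj}f_jv^+=e_jf_jv^+=v^+$, and also $e_kf_kv^+=3v^+=v^+$. Thus $e_kz=(2(n-k)+1)v^+=v^+$, and $z\neq0$.

Next, $e_{\alpha_r}f_jv^+=\delta_{rj}f_{r+1}v^+$ for $r<n$. If $k<r<n$, then $[e_{\alpha_r},f_{kj}]=\delta_{j,r+1}f_{kr}$. So only the terms $j=r$ and $j=r+1$ contribute to $e_{\alpha_r}z$, and
\[
e_{\alpha_r}z=f_{kr}f_{r+1}v^++f_{kr}f_{r+1}v^+=0.
\]
Finally,
\[
e_{\alpha_k}z=(n-k+1)f_{k+1}v^++h_{\alpha_k}f_{k+1}v^++\sum_{j=k+2}^nf_{k+1,j}f_jv^+.
\]
The middle term is $(a_k+1)f_{k+1}v^+=0$. Each of the $n-k-1$ terms of the sum equals $f_{k+1}v^+$, because $f_{k+1,j}v^+=0$ by \eqref{string}. Hence $e_{\alpha_k}z=2(n-k)f_{k+1}v^+=0$.

By \eqref{criterion}, $z$ is a maximal vector for $B_X$. So is $f_nv^+$, by Lemma~\ref{parity}. These two vectors lie in $V^1$ and have different weights, so $V^1$ is reducible.
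\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $p\neq2$. We must show that $V|_X$ has two composition factors if and only if $\lambda=\lambda_k$ with $k<n$, or $\lambda$ satisfies $(\ast)$. Since $\lambda_n$ satisfies $(\ast)$, necessity follows from Lemma~\ref{parity} and Propositions~\ref{necessary} and~\ref{identity}. If $(\ast)$ holds, then $V^0$ and $V^1$ are irreducible by Propositions~\ref{identity} and~\ref{sufficient}. If $\lambda=\lambda_k$ with $k<n$, then Lemma~\ref{wedge} shows that $V\cong\Lambda^kW$ and that both summands of
\[
V|_X\cong\Lambda^kW'\oplus\Lambda^{k-1}W'
\]
are irreducible.

Now let $p=2$. Condition (b) cannot hold, so the list consists of $\lambda_n$ alone. Lemmas~\ref{parity}, \ref{two-even} and~\ref{two-odd} exclude every other weight. For $\lambda=\lambda_n$, the weights of $V$ are $\frac12(\pm\eps_1\pm\cdots\pm\eps_n)$, each of multiplicity one. Those of $V^0$, and those of $V^1$, form a single orbit under the Weyl group of $X$. So both summands are irreducible.

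In every listed case, Lemma~\ref{parity} shows that $V|_X=V^0\oplus V^1$ is a direct sum of two irreducible modules, of highest weights $\lambda$ and $\lambda-\eps_m$. This proves the last assertion and the remark following the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corol}]
By Steinberg's theorem \cite[II.3.17]{Ja}, $L_Y(\nu)$ is the tensor product over $r$ of the $r$th Frobenius twists of the modules $L_Y(\nu_r)$. By Lemmas~\ref{parity} and~\ref{two-even}, $L_Y(\nu_r)|_X$ is irreducible exactly when \eqref{inert} holds. The length of a tensor product is at least the product of the lengths. So $L_Y(\nu)|_X$ has length greater than two unless \eqref{inert} holds for all $r$, or it fails for a single index $j$ and $\nu_j$ is listed in Theorem~\ref{main}.

In these two cases the length is $1$ and $2$, respectively. This is clear for $p\neq2$. For $p=2$ it follows from Steinberg's theorem applied to $X$. Indeed, $\lambda_n$, $\lambda_n-\alpha_n$ and the weights $\nu_r$ with $\langle\nu_r,\alpha_n\rangle=0$ are all $2$-restricted for $X$.
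\end{proof}

\end{document}
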